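\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\tE}{\tilde{\mathbb E}}
\newcommand{\PP}{\mathbb P}
\newcommand{\ch}{\mathcal H}
\newcommand{\ce}{\mathcal E}
\newcommand{\cp}{\mathcal P}
\newcommand{\cs}{\mathcal S}
\newcommand{\ct}{\mathcal T}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Local density bounds for fractional RDEs]{Local upper bounds for the density of rough differential equations driven by fractional Brownian motions}
\author{Claude}
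\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a uniformly elliptic equation driven by a fractional Brownian motion with Hurst parameter $1/4<H<1/2$. We bound the density of the solution at a point by the mass of any ball of radius at least $t^H$ around this point, times an exponentially small factor. Large balls give back the best known sub-Gaussian bound. Small balls reveal a new exponent $1-1/(4H)$, which we prove to be optimal. We also obtain an expansion inequality for all sets of small probability, and two-sided estimates for the time derivative of the density.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $B=(B^1,\dots,B^d)$ be a fractional Brownian motion (fBm) with Hurst parameter $H$, so that the $B^i$ are independent centered Gaussian processes with $\E|B^i_t-B^i_s|^2=|t-s|^{2H}$. The object of this article is the law $\mu_t$ of the $\R^n$-valued solution to
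\begin{equation}\label{sde}
X_t=x+\int_0^tV_0(X_s)\,ds+\sum_{i=1}^d\int_0^tV_i(X_s)\,dB^i_s ,
\end{equation}
and its density $p_t$. Our only assumption on the coefficients is the following.

\begin{hypothesis}\label{hyp}
The fields $V_0,\dots,V_d$ are $C_b^\infty$, and the matrix $V=(V_1,\dots,V_d)$ satisfies $VV^T\ge\lambda_0\,\mathrm{Id}$ on $\R^n$ for some $\lambda_0>0$.
\end{hypothesis}

Under a skew-symmetry condition on the Lie brackets, Baudoin, Ouyang and Tindel \cite{BOT} obtained a Gaussian upper bound on $p_t$ for $H>\frac12$. For $\frac13<H<\frac12$ they obtained a bound $C_t\exp(-c_t|y|^\delta)$ with $\delta<H$. Baudoin, Nualart, Ouyang and Tindel \cite{BNOT} then removed the skew-symmetry. For $\frac14<H<\frac12$, using the estimates of Cass, Litterer and Lyons \cite{CLL}, they proved that
\begin{equation}\label{bnot}
p_t(y)\le Ct^{-nH}\exp\big(-c\,|y-x|^{1+2H}/t^{2H}\big),\qquad |y-x|\ge1,\ t\le1.
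\end{equation}
Other Gaussian drivers are treated in \cite{GeOT}, and lower bounds near the diagonal in \cite{GOT}. The exponent $1+2H$ cannot be raised, by the results of Boedihardjo and Geng \cite{BG} and of Boedihardjo, Geng and Wang \cite{BGW}.

These upper bounds compare $p_t(y)$ with the total mass. They do not say how it compares with the mass near $y$, and so they allow plateaus and bumps in the tail. We answer this local question in the rough case. Set
\[
\theta=1-\frac1{4H},\qquad \Lambda_t(r)=\frac{r^2\wedge r^{1+2H}}{t^{2H}},\qquad L_t(y)=\log\frac{C_0}{t^{nH}p_t(y)},
\]
where the constant $C_0$ is so large that $L_t\ge1$. Write $A^r$ for the closed $r$-neighborhood of a set $A$.

\begin{theorem}\label{main}
Let $\frac14<H<\frac12$ and assume Hypothesis \ref{hyp}. There exist $c,C>0$ such that the following holds for all $t\in(0,1]$, $x,y\in\R^n$ and $r\ge t^H$.

\smallskip\noindent\emph{(i)} We have $c\Lambda_t(|y-x|)\le L_t(y)<\infty$, and
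\begin{equation}\label{local}
p_t(y)\le \frac{C}{t^{nH}}\exp\Big(-c\,L_t(y)^{\theta}\big(\Lambda_t(r)\wedge L_t(y)\big)^{1-\theta}\Big)\,\PP\big(|X_t-y|\le r\big).
\end{equation}

\noindent\emph{(ii)} If $A$ is a Borel set and $\mu_t(A)=e^{-u}$ with $u\ge C$, then
\[
\mu_t(A^r)\ge\mu_t(A)\exp\Big(c\,u^\theta\big(\Lambda_t(r)\wedge u\big)^{1-\theta}\Big).
\]

\noindent\emph{(iii)} We have $cL_t(y)-C\le t\,\partial_t\log p_t(y)\le CL_t(y)$.
\end{theorem}

In particular, for $t^H\le r\le|y-x|$,
\[
p_t(y)\le Ct^{-nH}\exp\big(-c\,\Lambda_t(|y-x|)^\theta\Lambda_t(r)^{1-\theta}\big)\,\PP\big(|X_t-y|\le r\big).
\]
The endpoint $r=|y-x|$ already implies \eqref{bnot}, and hence the rough case of \cite{BOT}.

For a density proportional to $\exp(-|y|^{1+2H})$, the gain in \eqref{local} at $t=r=1$ would be $L^{2H/(1+2H)}$. Our exponent $\theta$ is strictly smaller, and it vanishes as $H\downarrow\frac14$. It is nevertheless the right one.

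\begin{theorem}\label{sharp}
Let $\frac14<H<\frac12$. The scalar equation
\begin{equation}\label{example}
dX_t=-\tanh(X_t)\,dB^1_t+\frac{dB^2_t}{\cosh X_t}
\end{equation}
satisfies Hypothesis \ref{hyp}, and there are pairs $(x,y)$ with $L=L_1(y)$ arbitrarily large and
\[
p_1(y)\ge\exp\big(-CL^\theta(\log L)^{1/(2H)}\big)\,\PP\big(|X_1-y|\le1\big).
\]
Thus $\theta$ cannot be increased in Theorem \ref{main}\,(i) or (ii).
\end{theorem}

This optimality concerns bounds which, like ours, are uniform in $x$. We do not claim that \eqref{local} is optimal at every intermediate radius. Nor do we prove a version of (ii) for $r\to0$, which would give a Poincar\'e inequality.

Here is the idea of the proof. By (iii), which is in the spirit of Li and Yau \cite{LY}, the mass of a region of probability $e^{-u}$ is multiplied by $e^{c\tau u}$ during a time $\tau$. We show that a path conditioned to end in such a region moves by $O(1)$ during the last $\tau=u^{-1/(4H)}$ units of time. This gives the gain $\tau u=u^\theta$. Without the Markov property, the difficulty is to show that the conditioned path does not spend too much of its energy at the very end. We do so by differentiating the invariance of \eqref{sde} under a nonlinear time change. We then integrate by parts along a random partition, in such a way that the Jacobian only appears over short intervals. The use of a random partition together with Borell's inequality comes from \cite{CLL}, and differentiation along an independent copy of the noise comes from Inahama \cite{In}.

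\smallskip\noindent\textbf{Notations:} From now on $\frac14<H<\frac12$. The positive constants $c,C,\gamma$ may change from line to line. They depend only on $H,n,d,\lambda_0$ and on bounds for the $V_i$ and their derivatives. The letters $I,J$ denote dyadic subintervals of $[0,1]$, and $\delta$ a dyadic length. The increment of a path $z$ over $I$ is $z(I)$. The ramp $e_I$ is $0$ before $I$, affine on $I$, and $1$ after $I$.

\section{Stochastic calculus in the rough case}

\subsection{Gaussian tools}
The variance of a Wiener integral $\int_0^1f\,dB$ is (see e.g. \cite[Section 2]{BG})
\begin{multline}\label{Q}
Q(f)=\frac{H(1-2H)}2\iint_{[0,1]^2}\frac{|f_a-f_b|^2}{|a-b|^{2-2H}}\,da\,db\\
+H\int_0^1|f_a|^2a^{2H-1}da+H\int_0^1|f_a|^2(1-a)^{2H-1}da .
\end{multline}
Let $(\ch,\|\cdot\|)$ be the Cameron--Martin space of paths. We identify a continuous linear form $h\mapsto\int f\,dh$ on $\ch$ with $f$, so that its squared norm is $Q(f)$. The space $\ch$ consists of the functions of $W^{H+1/2,2}$ vanishing at $0$ \cite{Pi}. Put
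\[
\ce_I(h)=\sum_{J\subset I}|J|^{-2H}|h(J)|^2 .
\]
The dyadic description of Besov norms \cite{CKR,Ro} and the variation embedding \cite{FV06} give, for $1/q=H+\frac12$ and $[a,b]\subset I$,
\begin{equation}\label{cm}
\|h\|^2\asymp\ce_{[0,1]}(h),\qquad\|h\|_{q\text{-var};[a,b]}\le C|b-a|^H\ce_I(h)^{1/2}.
\end{equation}
The Sobolev embedding $\|h\|\le C\|\dot h\|_{L^{1/(1-H)}}$ and H\"older's inequality show that, for a sum over at most $\nu$ intervals of length $\delta$,
\begin{equation}\label{ramps}
\Big\|\sum c_Ie_I\Big\|^2\le C\nu^{1-2H}\delta^{-2H}\sum|c_I|^2,\qquad c_I\in\R^d .
\end{equation}
Let $\cp$ be a finite partition of $[0,1]$ into dyadic intervals. We write $P_\cp$ for linear interpolation along $\cp$, and $\Pi_\cp$ for the orthogonal projection of $\ch$ onto the range of $P_\cp$, extended to $B$ by Wiener integration. The tree $\ct$ of the intervals containing an element of $\cp$ has less than $2\#\cp$ elements, and \eqref{cm} yields
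\begin{equation}\label{interp}
\|P_\cp z\|^2\le C\sum_{I\in\ct}|I|^{-2H}|z(I)|^2 .
\end{equation}

Fix $\alpha\in(\frac14,H)$ and a multiple $m$ of $12$ such that $\alpha+6/m<H$. Set $\alpha'=\alpha+2/m$. We measure the oscillation of the rough path $\mathbf B=(\mathbf B^1,\mathbf B^2,\mathbf B^3)$ on $I$ by
\[
o_I=|I|^\alpha\Big(\sum_{k=1}^3\iint_{a<b\text{ in }I}\frac{|\mathbf B^k_{ab}|^{m/k}}{|b-a|^{m\alpha+2}}\,da\,db\Big)^{1/m}.
\]
The Garsia--Rodemich--Rumsey inequality \cite[Appendix A]{FV} bounds the homogeneous $\alpha$-H\"older norm of $\mathbf B$ on $I$ by $C|I|^{-\alpha}o_I$. Clearly
\begin{equation}\label{decay}
o_I\le(|I|/|J|)^\alpha o_J\qquad\text{for }I\subset J .
\end{equation}

\begin{lemma}\label{borell}
Let $K$ be the set of paths $w$ whose lift has $\alpha'$-H\"older norm at most $C$, and such that $\|P_\cp w\|^2+\|\Pi_\cp w\|^2\le C\#\cp$ for every $\cp$. If $C$ is large, then $\PP(K)\ge\frac12$. Moreover, there is a random variable $R\ge2$ with $\PP(R>2+r)\le e^{-r^2/2}$ such that, almost surely, $B=w+h$ with $w\in K$ and $\|h\|\le R$. For such a decomposition,
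\begin{equation}\label{osc}
o_I\le C\big(|I|^{\alpha'}+|I|^H\ce_I(h)^{1/2}\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{cm} and \eqref{interp}, the variables $\|P_\cp B\|$ and $\|\Pi_\cp B\|$ are $C$-Lipschitz along $\ch$, with second moments at most $C\#\cp$. There are at most $4^j$ partitions with $j$ elements, so Gaussian concentration and a union bound give $\PP(K)\ge\frac12$. Take $R=2+\inf\{\|h\|:B-h\in K\}$ and apply Borell's inequality \cite{Bo}. The lift of $w+h$ is the Young translate of the lift of $w$ \cite[Chapter 15]{FV}. Hence \eqref{osc} follows from \eqref{cm}.
\end{proof}

\subsection{Time changes}
In the sequel $W$ is either the constant $1$ or
\[
W^\tau(a)=(\tau+1-a)^{-2H},\qquad 0<\tau\le\tfrac12 .
\]
We set $\phi(a)=\int_0^aW$, so that $\phi(1)\le C$, and we call $\bar W(a,b)$ the mean of $W$ between $a$ and $b$. A change of variables shows that the variance form of $B\circ(\id+\ep\phi)$ is obtained by multiplying the three integrands in \eqref{Q} by $1+\ep\omega_i+O(\ep^2)$, $i=0,1,2$. The remainder is uniform in $a,b$, and
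\begin{gather*}
\omega_0=W(a)+W(b)-(2-2H)\bar W(a,b),\\
\omega_1=W(a)-(1-2H)\bar W(0,a),\qquad\omega_2=W(a)-(1-2H)\bar W(a,1).
\end{gather*}
Let $S$ be the form \eqref{Q} with the weights $\omega_i$ inserted. If $W=1$ then $S=2HQ$.

\begin{lemma}\label{positive}
For $W=W^\tau$ the weights $\omega_i$ are nonnegative. If $g$ is supported in $[1-\tau,1]$, then $|Q(f,g)|\le C\tau^HS(f)^{1/2}Q(g)^{1/2}$.
\end{lemma}

\begin{proof}
Since $W$ is convex and increasing, $\omega_0\ge H(W(a)+W(b))$ and $\omega_1\ge2HW(a)$. With $s=1-a$, a direct computation gives
\[
\omega_2=\frac\tau s\big(\tau^{-2H}-(\tau+s)^{-2H}\big)\ge0 .
\]
Each weight is thus at least $c\tau^{-2H}$ when one of its arguments lies in $[1-\tau,1]$. Only this region contributes to $Q(f,g)$, and we conclude by the Cauchy--Schwarz inequality.
\end{proof}

Let $Z$ be the centered Gaussian process with variance form $S$, independent of $B$, and let $\tE$ be the conditional expectation given $B$. When $W=1$ we write $Z=\sqrt{2H}\tilde B$. Performing the same change of variables on $I$ only, we get
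\begin{equation}\label{Zloc}
S(f\mathbf 1_I)\le C\sup_IW\cdot Q(f\mathbf 1_I),\qquad\E|Z^i_b-Z^i_a|^2=2H|b-a|^{2H}\bar W(a,b).
\end{equation}

Call a centered Gaussian process $Z'$ \emph{dominated} if its variance form is \eqref{Q} with bounded nonnegative weights. On disjoint intervals its covariances are then dominated by those of $B$. Consequently, for any interval $[a,b]$ and any subdivision $(t_j)$,
\[
\sum_j\big|\E[(Z'_b-Z'_a)\cdot(Z'_{t_{j+1}}-Z'_{t_j})]\big|^{1/(2H)}\le C|b-a| ,
\]
with $C$ depending on the bound for the weights. Its Cameron--Martin space also embeds in $\ch$. Therefore finitely many independent dominated processes have a joint lift, which is the limit of piecewise linear approximations \cite[Chapter 15]{FV}. The integrability theorem of \cite{CLL} applies to this lift.

\subsection{Derivatives of the solution}
For $t\le2$, the process $s\mapsto t^{-H}(X_{ts}-x)$ solves \eqref{sde} with initial value $0$, a rescaled fBm, and the fields
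\begin{equation}\label{scaling}
t^{1-H}V_0(x+t^H\cdot),\qquad V_i(x+t^H\cdot).
\end{equation}
These satisfy Hypothesis \ref{hyp} uniformly in $t$ and $x$. Until the end of Section \ref{sec:density} we work with this rescaled equation, and we write $X,\mu,p,L$ for the objects at time $1$.

We differentiate functionals of the driver $(\id,\mathbf B)$ in the following directions: $h\in\ch$, the path $B$ itself, the process $Z$, and $\hat\phi$, which adds $\phi$ to the time component. In each case $D_z$ is the derivative at $s=0$ when $sz$ is added to the driver by means of the joint lift. We write $\partial_I$ for the gradient in the $d$ directions given by $e_I$.

The following facts are known \cite{BNOT,CLL,In}. Iterated derivatives of the solution in these directions solve linear rough equations and have moments of all orders. The inverse of the Malliavin matrix of $X$ has moments of all orders. Since $X_s$ has the law of the solution at time $1$ for the fields $sV_0,s^HV_i$, the usual integration by parts \cite[Section 2.1]{Nu} shows that $p_s(y)$ is smooth on $[\frac12,2]\times\R^n$. It is bounded together with its derivatives, uniformly over the fields \eqref{scaling}. Finally, approximating $Z$ by piecewise linear paths, one sees that, given $B$, a derivative $D_ZG$ is the Wiener integral against $Z$ of the linear form $DG:h\mapsto D_hG$.

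Let $\Phi_I(\xi)$ be the solution at the right end of $I$, started from $\xi$ at the left end.

\begin{lemma}\label{localest}
Set $\kappa_I(h)=|I|^H\ce_I(h)^{1/2}$, $\kappa_I(B)=o_I$ and $\kappa_I(\hat\phi)=|I|\sup_IW$. There are random variables $\kappa_I(Z)$ with
\begin{equation}\label{kappaZ}
\tE\,\kappa_I(Z)^2\le C|I|^{2H}\sup_IW
\end{equation}
such that, for $1\le l\le4$,
\[
|D_{z_1}\cdots D_{z_l}o_I|\le Co_I^{1-l}\prod_i\kappa_I(z_i).
\]
If $o_I\le1$ and $1\le j+l\le4$, then $|\partial_\xi^jD_{z_1}\cdots D_{z_l}\Phi_I|\le C\prod_i\kappa_I(z_i)$, and the same holds at the intermediate times of $I$. In that case we also have
\begin{equation}\label{taylor}
\begin{split}
\Phi_I(\xi)&=\xi+V(\xi)B(I)+O(o_I^2+|I|),\\
D_z\Phi_I(\xi)&=\sum_{i=0}^dV_i(\xi)z^i(I)+O\big((o_I+|I|)\kappa_I(z)\big).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1: Mixed integrals.} Let $[a,b]\subset I$ and $s=(b-a)/|I|$. Give to each letter from $\mathbf B$ the weight $o_Is^\alpha$, and to each letter from a direction $z\ne B$ the weight $\kappa_I(z)s^{\alpha+6/m}$. We claim that $\kappa_I(Z)$ can be chosen so that each iterated integral over $[a,b]$ of order at most $3$ is bounded by $C$ times the product of the weights of its letters.

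Letters from $\ch$ or $\hat\phi$ are handled by Young's inequality and \eqref{cm}. For words in $B$ and $Z$ we argue by induction on the length. By Chen's relation, hypercontractivity and Kolmogorov's criterion under $\tE$, it suffices to bound each conditional $L^2$ norm, with the weight $(\sup_IW)^{1/2}|b-a|^H$ for a letter from $Z$.

If some $Z^i$ occurs exactly once, the integral is $\int_a^bg\,dZ^i$, where $g$ is a product of shorter integrals independent of $Z^i$. Since $\alpha>\frac12-H$, relations \eqref{Q} and \eqref{Zloc} bound its variance given $g$ by
\[
C\sup_IW\,|b-a|^{2H}\big(\|g\|_\infty+|b-a|^\alpha\|g\|_\alpha\big)^2,
\]
as required. The other words containing $Z$ are either powers of an increment, or reduce by the shuffle identities to $\int_a^b(Z^i_v-Z^i_a)^2dB_v$. The conditional variance of the latter is twice that of the integral in which one factor is replaced by an independent copy, a case already treated. Its conditional mean is $\int_a^b\E|Z^i_v-Z^i_a|^2dB_v$. By \eqref{Zloc} this integrand has total variation at most $C\sup_IW\,|b-a|^{2H}$. The claim follows.

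\step{Step 2: Conclusion.} A word of length $k\le3$ containing a direction $z\neq B$ carries a factor at most $s^{k\alpha'}$. H\"older's inequality therefore bounds the $l$-th derivatives of $o_I^m$ by $Co_I^{m-l}\prod_i\kappa_I(z_i)$. The direction $B$ is covered by homogeneity, and in particular $D_Bo_I=o_I$.

For $\Phi_I$, divide each direction by its size $\kappa_I$. The joint rough path then has bounded $1/\alpha$-variation on $I$, and the standard bounds for rough flows apply \cite[Chapters 10 and 11]{FV}. Taylor's formula along the dilations of the driver gives \eqref{taylor}.
\end{proof}

\section{Integration by parts along a random partition}

\subsection{The partition}
Let $\beta\in\{0,\frac14\}$. We fix a small constant $\ep_0$, and then a small dyadic constant $\delta_0$. An interval with $|I|\le\delta_0$ is called \emph{calm} if $o_I\le\ep_0|I|^\beta$, and \emph{very calm} if $o_I<\frac12\ep_0|I|^\beta$. By \eqref{decay}, the maximal very calm intervals form a finite partition $\cp$. Let $\ct$ be its tree. The calm elements of $\ct$ are called \emph{active}.

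Choose a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Put
\[
\chi_I=\mathbf 1_{\{|I|\le\delta_0\}}\,\chi\Big(\frac{o_I}{\ep_0|I|^\beta}\Big),\qquad\pi_I=\chi_I\prod_{J\supsetneq I}(1-\chi_J).
\]
Then $\sum_I\pi_I\mathbf 1_I=1$ off the dyadic points. If $I$ is not active, $\pi_I$ vanishes with all its derivatives.

\begin{lemma}\label{count}
Set $\nu_\delta=C\min(\delta^{-1},R^2\delta^{2H-2\beta})$ and $N=R^{2/(1+2H-2\beta)}$.

\noindent\emph{(i)} The tree $\ct$ has at most $\nu_\delta$ elements of length $\delta$, and $\#\ct\le CN$.

\noindent\emph{(ii)} If $I\in\ct$ and $J\supset I$ is calm, then $|J|\le C|I|$.

\noindent\emph{(iii)} Let $\eta_I\in\R^d$ be the Gaussian vector associated with $e_I$, so that $\E[\partial_IG]=\E[G\eta_I]$. For sums over $\ct$ we have $|\sum c_I\cdot\eta_I|\le CR\|\sum c_Ie_I\|$. In particular $|\eta_I|\le CR|I|^{-H}$ for $I\in\ct$.
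\end{lemma}

\begin{proof}
If $I\in\ct$ and $|I|<\delta_0$, its parent $I'$ is not very calm. As $\delta_0$ is small, \eqref{osc} gives $\ce_{I'}(h)\ge c|I|^{2\beta-2H}$. These energies add up to at most $CR^2$ at each scale, which proves (i). In the setting of (ii) with $J\ne I$, relation \eqref{decay} gives $\frac12|I'|^\beta\le(|I'|/|J|)^\alpha|J|^\beta$, and $\alpha>\beta$. For (iii), write $\sum c_I\cdot\eta_I=\langle\sum c_Ie_I,\Pi_\cp B\rangle$ and note that $\|\Pi_\cp B\|\le R+CN^{1/2}\le CR$.
\end{proof}

All sums over $\delta$ below are restricted to $\nu_\delta\ge1$. Since $\nu_\delta$ is geometric on both sides of its maximum,
\begin{equation}\label{geom}
\sum_\delta\nu_\delta^a\le C_aN^a\quad(a>0),\qquad\sum_\delta\nu_\delta^a\le C_a\quad(a<0).
\end{equation}

\subsection{Replacing a direction by ramps}
From now on $\Phi_I$ and its derivatives are evaluated at the value $\xi_I$ of the solution at the left end of $I$. For calm $I$, the matrix $M_I=\partial_I\Phi_I$ is close to $V(\xi_I)$ by \eqref{taylor}. It thus has the bounded right inverse $M_I^+=M_I^T(M_IM_I^T)^{-1}$. If $z'$ denotes the $\R^d$-valued part of a direction $z$, we set
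\[
v_I(z)=z'(I)+M_I^+D_{z-z'(I)e_I}\Phi_I,\qquad c_I=\pi_Iv_I,\qquad v(z)=\sum_Ic_Ie_I .
\]
Then $M_Iv_I=D_z\Phi_I$. Let $z_I$ be the path which has the increments of $z$ inside $I$ and is constant elsewhere. The derivative along $z_I-v_Ie_I$ annihilates $X_s$ for every $s$ outside the interior of $I$. Moreover $z-v=\sum_I\pi_I(z_I-v_Ie_I)$. Hence the operator
\[
Y=D_z-D_v,\qquad D_v=\sum_Ic_I\cdot\partial_I,
\]
satisfies $YF=0$ for every $F=f(X)$ with $f\in C_b^\infty$. Gaussian integration by parts gives
\begin{equation}\label{ibp}
\E[D_vG]=\E[G\,\ell(z)],\qquad\ell(z)=\sum_I\big(c_I\cdot\eta_I-\partial_I\cdot c_I\big).
\end{equation}
Only intervals with $|I|\ge R^{-C}$ contribute, so these sums converge in every $L^k(\PP)$. For deterministic $z\in\ch$, the map $z\mapsto\ell(z)$ is a random linear form, which we call $\ell$. We have $\tE\,\ell(Z)^2=S(\ell)$.

Identities of the form $\E[f(X)G]=\E[f(X)G']$ extend from smooth to bounded Borel $f$, and we use this without comment. For a Borel set $A$ of positive measure we write
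\[
\E_A=\E[\,\cdot\mid X\in A],\qquad u=\log\frac e{\mu(A)} .
\]
The tail bound of Lemma \ref{borell} gives $\E_AR^k\le C_ku^{k/2}$.

\begin{proposition}\label{first}
The quantity $\dot\mu(A)=\partial_s\mu_s(A)|_{s=1}$ satisfies $|\dot\mu(A)|\le Cu\,\mu(A)$. Furthermore $p>0$ and $|\nabla L|\le CL$.
\end{proposition}

\begin{proof}
\textit{Step 1: Time derivative.} By scaling, $\partial_s\E f(X_s)|_{s=1}=\E[D_zF]$ with $z=HB+\widehat{\id}$. Take $\beta=\frac14$ and apply \eqref{ibp}, where $\partial_I$ now also acts on $z$. On an active interval, Lemma \ref{localest} gives
\[
v_I=HB(I)+O(|I|^{1/2})=O(|I|^{1/4}),\qquad|\partial_Iv_I|\le C .
\]
With Lemma \ref{count}(ii) it also gives $|\partial_I\pi_I|\le C|I|^{-1/4}$. Thus $|\partial_Ic_I|\le C$.

The path $\sum\pi_IB(I)e_I$ is an average of interpolations $P_{\cp'}B$ with $\cp'\subset\ct$: descend the tree and stop at $I$ with probability $\chi_I$. Its norm is at most $C(R+N^{1/2})$ by Lemma \ref{borell}. Next, if $|r_I|\le C|I|^{1/2}$, then \eqref{ramps} and $\delta\le C/\nu_\delta$ yield
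\begin{equation}\label{second}
\Big\|\sum_{I\in\ct}r_Ie_I\Big\|\le C\sum_\delta\nu_\delta^{1-H}\delta^{1/2-H}\le CN^{1/2}.
\end{equation}
Hence $\|v\|\le CR$, and $|\ell(z)|\le CR^2$ by Lemma \ref{count}. This proves the first claim.

\step{Step 2: Gradient.} Take $\beta=0$. We have $\nabla f(X)=\sum_{I\ni1}\pi_I(M_I^+)^T\partial_IF$, and $|I|^{-H}\le CR$ on $\ct$. Integrating by parts, we get $\E\nabla f(X)=\E[f(X)\Gamma]$ with $|\Gamma|\le CR^2$. Thus $|\int_A\nabla p|\le Cu\,\mu(A)$.

If $p(y)>0$, let $A$ be the ball of center $y$ and radius $cp(y)^2$. Since $p$ and $\nabla p$ are Lipschitz, $u\le CL(y)$ and $|\nabla p(y)|\le CL(y)p(y)$. So $\log L$ has a bounded gradient on $\{p>0\}$. This open set is then also closed, and equals $\R^n$.
\end{proof}

Writing $B(y,r)$ for a Euclidean ball, we record two consequences of the gradient bound:
\begin{equation}\label{balls}
\mu\big(B(y,\tfrac1{4L(y)})\big)\asymp L(y)^{-n}p(y),\qquad ce^{-CL(y)}\le\mu(B(y,1))\le Ce^{-cL(y)}.
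\end{equation}

In the rest of the paper, $v$, $Y$ and $\ell$ refer to $\beta=0$.

\begin{proposition}\label{ward}
We have $\tE\|v(\tilde B)\|^2\le CR^{2-\gamma}$. For every $A$ of positive measure,
\begin{align}
\E_AQ(\ell)&\le\frac{\dot\mu(A)}{H\mu(A)}+Cu^{1-\gamma},\label{fisher}\\
\E_AS(\ell)&\le C\big(u+\tau^{-2H}u^{1/2}\big)\qquad\text{if }W=W^\tau.\label{weighted}
\end{align}
\end{proposition}

\begin{proof}
\textit{Step 1: Invariance under time changes.} We claim that
\begin{equation}\label{invariance}
\phi(1)\,\partial_s\E f(X_s)|_{s=1}=\tfrac12\E[D_Z^2F]+\E[D_{\hat\phi}F].
\end{equation}
Indeed, $X_{1+\ep\phi(1)}$ is the solution at time $1$ for the driver $(\id+\ep\phi,B^\ep)$, where $B^\ep=B\circ(\id+\ep\phi)$. Comparing the weights in \eqref{Q}, we see that for a large constant $k=k(W)$ and small $\ep>0$,
\[
B^\ep+\ep kB'\overset{\text{law}}=B+\sqrt\ep\,Z+\ep Z^\ep .
\]
Here $B'$ is an fBm, $Z^\ep$ is dominated uniformly in $\ep$, and the summands on each side are independent. The lifts have the same law too, being limits of piecewise linear approximations. Apply $F$ and expand by Taylor's formula. The terms linear in $B'$, $Z$ or $Z^\ep$ have mean zero, and the remainders are $O(\ep^{3/2})$. The terms of order $\ep$ give \eqref{invariance}.

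\step{Step 2: Two integrations by parts.} Let $z=Z$. Since $D_zF=D_vF$ identically,
\[
D_z^2F=\sum_ID_zc_I\cdot\partial_IF+D_v(D_vF).
\]
Using \eqref{ibp} twice, we get $\E[D_vD_vF]=\E[F(\ell(z)^2-D_v\ell(z))]$. As $\sum_Ic_I\cdot D_v\eta_I=\|v\|^2$, this leads to
\begin{equation}\label{square}
\E[D_Z^2F]=\E\big[F(\ell(Z)^2+\rho)\big],\qquad\rho=-\|v\|^2+\sum_I\big(Yc_I\cdot\eta_I-Y(\partial_I\cdot c_I)\big).
\end{equation}

We now check that the terms of $\rho$ are local. Let $I$ be active. The factor $v_I$ depends only on $\xi_I$ and on the increments of the paths in $I$. We have $\partial_I\xi_I=0$, and only the active ancestors of $I$ contribute to $Y\xi_I$. Derivatives of $\pi_I$ only involve those $J\supseteq I$ for which $\ep_0/2\le o_J\le\ep_0$. By Lemma \ref{count}(ii), all these intervals have length comparable to $|I|$. So do the active intervals nested with them or with $I$. They all lie in an ancestor $I^*$ of $I$, a fixed number of generations up (or in $I^*=[0,1]$). Let $\bar\kappa_I$ be the maximum of $\kappa_J(z)$ over this bounded family. Lemma \ref{localest} gives
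\[
|c_I|+|\partial_Ic_I|\le C\bar\kappa_I,\qquad|Yc_I|+|Y\partial_Ic_I|\le C\bar\kappa_I^2 .
\]
The first bound also holds for $z=\hat\phi$. Let $\Sigma_\delta$ be the sum of $\sup_{I^*}W$ over the active $I$ of length $\delta$, and put
\[
a=\sum_\delta\big(\nu_\delta^{1-2H}\Sigma_\delta\big)^{1/2},\qquad b=\sum_\delta\delta^H\Sigma_\delta .
\]
From \eqref{ramps}, \eqref{kappaZ}, Lemma \ref{count}(iii) and $\delta\le\delta^{2H}$ we obtain
\[
\tE\|v(Z)\|^2\le Ca^2,\qquad\tE|\rho|+|\ell(\hat\phi)|\le C(a^2+Rb).
\]
Together with \eqref{invariance} and \eqref{square}, this shows that
\begin{equation}\label{balance}
\Big|\tfrac12\E_AS(\ell)-\phi(1)\frac{\dot\mu(A)}{\mu(A)}\Big|\le C\,\E_A[a^2+Rb].
\end{equation}

\step{Step 3: Counting.} If $W=1$, then $\Sigma_\delta\le\nu_\delta$ and $\delta\le C/\nu_\delta$. Hence
\[
a+b\le CN^{1-H}=CR^{(2-2H)/(1+2H)}.
\]
The last exponent is less than $1$ because $H>\frac14$. This proves the first claim and \eqref{fisher}.

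If $W=W^\tau$, the worst case is that of intervals adjacent to the point $1$, so that
\[
\Sigma_\delta\le C\tau^{-2H}+C\sum_{1\le j\le\nu_\delta}(j\delta)^{-2H}\le C\big(\tau^{-2H}+\nu_\delta^{1-2H}\delta^{-2H}\big).
\]
Since $\delta^{-H}\le CR\nu_\delta^{-1/2}$ and $\frac12-2H<0$, relation \eqref{geom} gives $\sum_\delta\nu_\delta^{1-2H}\delta^{-H}\le CR$. Also $N^{1-2H}\le R$. Therefore $a^2+Rb\le C(R^2+\tau^{-2H}R)$. Now \eqref{weighted} follows from \eqref{balance} and Proposition \ref{first}.
\end{proof}

The next identity converts these bounds on $\ell$ into information on the conditioned path. We apply it to locally finite sums $\Theta$ of smooth functions of the $B(I)$ or of the $o_I$. For these sums all the terms have moments of every order.

\begin{lemma}\label{stein}
With $Y$ associated to $z=\tilde B$, we have
\[
\E_A[D_B\Theta]=\E_A\big[Q(\ell,D\Theta)+\tE\,YD_{\tilde B}\Theta\big].
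\]
\end{lemma}

\begin{proof}
The law of the lift of $(B,\tilde B)$ is invariant under rotations of the pair. Differentiating $\E[F\,D_{\tilde B}\Theta]$ along these rotations gives $\E[F\,D_B\Theta]=\E[D_{\tilde B}(F\,D_{\tilde B}\Theta)]$. Write the outer derivative as $D_v+Y$. Then use \eqref{ibp}, $YF=0$, and $\tE[\ell(\tilde B)D_{\tilde B}\Theta]=Q(\ell,D\Theta)$.
\end{proof}

\section{Estimates for the density}\label{sec:density}

Fix a smooth nondecreasing function $\psi$ on $\R_+$, equal to $0$ on $[0,\frac12]$ and to $s^2$ on $[1,\infty)$. It satisfies
\begin{equation}\label{psi}
s\psi'(s)\ge s^2\mathbf 1_{\{s\ge1\}},\qquad\psi'(s)^2\le Cs\psi'(s),\qquad|\psi''(s)|+\frac{\psi'(s)}s\le C\mathbf 1_{\{s\ge1/2\}}.
\end{equation}

\subsection{Growth in time}
We first show that the density is not too small at the end of a path of moderate energy.

\begin{lemma}\label{tube}
Let $\cp$ and $N$ correspond to $\beta=\frac14$. Almost surely,
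\[
L(X)\le C\|P_\cp B\|^2+CN\log R .
\]
\end{lemma}

\begin{proof}
Freeze a realization $b$ of $B$, with its $R,N,\cp$ and its solution $(x_s)$. Put $P=P_\cp$, $\varrho=\min_{I\in\cp}|I|\ge R^{-C}$ and $k=d\,\#\cp$. For $w\in K$ and $\zeta=(\zeta_I)\in\R^k$, consider the driver $w+g$, where
\[
g=P(b-w)+\sum_{I\in\cp}\zeta_Ie_I .
\]
Suppose that the corresponding solution is at a point $\xi$ within $\varrho$ of $x$ at the left end of $I\in\cp$. For $\zeta_I=0$, the driver has the same increment as $b$ on $I$, and both have oscillation $O(|I|^{1/4})$. By \eqref{taylor}, the two solutions then differ by $O(|I|^{1/2})$ at the right end.

For $|\zeta_I|\le\ep_0$, the differential of the endpoint with respect to $\zeta_I$ is within $\sqrt{\lambda_0}/2$ of $V(\xi)$. As $\delta_0$ is small, the contraction principle provides $\zeta_I=O(|I|^{1/2})$ for which the two endpoints coincide. They stay within $\varrho$ of each other when $\zeta_I$ ranges over a ball of radius $c\varrho$ around this value.

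Proceed from left to right, and use Fubini's theorem and \eqref{second}. For each $w\in K$ we get a set of paths $g$ in the range of $P$ such that
\[
|X(w+g)-x_1|\le1,\qquad\|g\|\le\|Pb\|+CN^{1/2}.
\]
In the coordinates $(g(I))_{I\in\cp}$, this set has Lebesgue measure at least $(c\varrho)^k$. The ball defined by the second inequality has measure at most $(CR)^k$. By Fubini's theorem again, some fixed $g$ in this ball satisfies $\PP(|X(B+g)-x_1|\le1)\ge R^{-CN}$.

The Cameron--Martin formula and the Cauchy--Schwarz inequality now give
\[
\mu(B(x_1,1))\ge e^{-\|g\|^2}R^{-2CN}.
\]
We conclude by \eqref{balls}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $\lambda_I=C_1|I|^{\alpha'}$, with $C_1$ such that $|w(I)|\le\lambda_I/4$ for $w\in K$. Define
\[
\Theta=\sum_I|I|^{-2H}\lambda_I^2\,\psi\big(|B(I)|/\lambda_I\big),\qquad\cs=\{I:|B(I)|\ge\lambda_I/2\}.
\]
On $\cs$ we have $|h(I)|\ge\lambda_I/4$. Counting as in Lemma \ref{count}, we get $\#\cs\le CR^{2/(1+2H-2\alpha')}\le CR^{2-\gamma}$. From \eqref{cm} and \eqref{psi} we obtain $Q(D\Theta)\le CD_B\Theta$ and
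\[
\tE|YD_{\tilde B}\Theta|\le C\,\tE\sum_{I\in\cs}\frac{|\tilde B(I)|\big(|\tilde B(I)|+|v(\tilde B)(I)|\big)}{|I|^{2H}}\le C\big(\#\cs+R\sqrt{\#\cs}\big).
\]
Lemma \ref{stein} and the Cauchy--Schwarz inequality thus yield
\[
\E_AD_B\Theta\le C\,\E_AQ(\ell)+Cu^{1-\gamma}.
\]
For the partition with $\beta=\frac14$ we have $N=R^{4/(1+4H)}$. By \eqref{interp}, \eqref{psi} and $\alpha'>\frac14$,
\[
\|P_\cp B\|^2\le CD_B\Theta+C\sum_\delta\nu_\delta\delta^{2\alpha'-2H}\le CD_B\Theta+CN^{1+2H-2\alpha'}\le CD_B\Theta+CR^{2-\gamma}.
\]
Combining these bounds with Lemma \ref{tube} and \eqref{fisher}, we find
\[
c\,\E_AL(X)-Cu^{1-\gamma}\le\dot\mu(A)/\mu(A)\le Cu ,
\]
where the upper bound is Proposition \ref{first}. Take $A=B(y,cp(y)^2)$. As $p$ and $\partial_sp_s$ are Lipschitz, we get $cL(y)-C\le\partial_s\log p_s(y)|_{s=1}\le CL(y)$. Scaling gives the result for all $t$.
\end{proof}

\subsection{The end of a conditioned path}
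In the next statement $t\le1$ is the parameter of \eqref{scaling}.

\begin{proposition}\label{end}
There is $c_1>0$ with the following property. If $r\ge t^H/2$ and $\tau$ is dyadic with $\tau^{4H}\le c_1(1\wedge\Lambda_t(r)/u)$, then
\[
\PP\Big(|X_1-X_{1-\tau}|\le\frac r{2t^H}\ \Big|\ X\in A\Big)\ge\frac12 .
\]
\end{proposition}

\begin{proof}
\textit{Step 1: Reduction to a counting problem.} The process $x+t^HX$ solves the original equation with the driver $(t\,\id,t^HB)$. Hence there is $C_2\ge1$ such that $|X(I)|\le C_2\lambda$ whenever $o_I\vee|I|\le\lambda\le t^{-H}$. We choose
\[
\lambda=\frac{r\wedge1}{4C_2t^H}\ge\frac1{8C_2}.
\]
For $j=1,2,4,\dots$, let $n_j$ be the number of $I\subset[1-\tau,1]$ with $|I|=\tau/j$ and $o_I\ge\lambda$. The maximal subintervals with $o_I<\lambda$ cover $[1-\tau,1]$, and there are at most $1+\sum n_j$ of them. For small $c_1$ we have $\tau\le\lambda$. By Markov's inequality it therefore suffices to prove that
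\begin{equation}\label{goal}
\E_A\sum_jn_j\le\tfrac12(r\vee1).
\end{equation}

\step{Step 2: One scale.} Let $\delta=\tau/j$ and $\Theta=\sum\lambda^2\psi(o_I/\lambda)$, the sum being over the $j$ intervals of length $\delta$ in $[1-\tau,1]$. Lemma \ref{localest} and \eqref{psi} give
\[
D_B\Theta\ge\lambda^2n_j,\qquad Q(D\Theta)\le C\delta^{2H}D_B\Theta .
\]
Let $\cs$ be the set of those intervals for which $o_I\ge\lambda/2$. For small $c_1$, relation \eqref{osc} gives $\#\cs\le\min(j,CR^2)$. Therefore
\[
\tE|YD_{\tilde B}\Theta|\le C\,\tE\sum_{I\in\cs}\kappa_I(\tilde B)\big(\kappa_I(\tilde B)+\kappa_I(v(\tilde B))\big)\le C\delta^{2H}R\sqrt j .
\]
The kernel of $D\Theta$ is supported in $[1-\tau,1]$. Lemma \ref{positive} thus bounds $|Q(\ell,D\Theta)|$ by $C\tau^H\delta^H(S(\ell)D_B\Theta)^{1/2}$. By Lemma \ref{stein},
\[
\E_AD_B\Theta\le C\tau^{2H}\delta^{2H}\E_AS(\ell)+C\delta^{2H}\sqrt{ju}.
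\]
Set $U=\tau^{2H}\sqrt u/\lambda$. Using \eqref{weighted} and $\lambda\ge c$, we arrive at
\[
\E_An_j\le C\big(U^2j^{-2H}+Uj^{1/2-2H}\big).
\]

\step{Step 3: Summation.} Use the trivial bound $n_j\le j$ for $j\le U^{2/(1+2H)}$, and Step 2 for the other $j$. Since $H>\frac14$, this gives $\E_A\sum n_j\le C(U+U^{2/(1+2H)})$. Our assumption on $\tau$ implies $U^2\le Cc_1(r\vee1)^{1+2H}$. Hence \eqref{goal} holds when $c_1$ is small.
\end{proof}

\subsection{Local upper bound}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
We prove the claim for all $r\ge t^H/2$. The two definitions of $u$ differ by $1$, which is harmless. Put $\bar r=r/t^H$ and $A'=A^{\bar r/2}$. Take the largest $\tau$ allowed in Proposition \ref{end}. Then
\[
\mu_{1-\tau}(A')\ge\tfrac12\mu(A),\qquad cu^\theta\le\tau u\asymp u^\theta(\Lambda_t(r)\wedge u)^{1-\theta}.
\]
If $L(y)\le u/2$ for some $y\in A'$, then \eqref{balls} gives $\mu(A^{\bar r})\ge cu^{-n}e^{-u/2}$, which suffices for large $u$.

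Otherwise $L\ge u/2$ on $A'$. By (iii), $L_s(y)$ is decreasing in $s$ as long as it is large. Integrating (iii) backwards from $s=1$ therefore gives $p_{1-\tau}\le e^{-c\tau u}p$ on $A'$. Thus $\mu(A')\ge\frac12e^{c\tau u}\mu(A)$, and the factor $\frac12$ is absorbed for large $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
If $L(y)$ is bounded by a constant, \eqref{local} follows from \eqref{balls}. Otherwise apply (ii) with radius $r/2$ to $A=B(y,1/(4L(y)))$. By \eqref{balls} we have $u\asymp L(y)$, and we obtain \eqref{local} with an additional factor $L(y)^n$. The exponential absorbs this factor.

It remains to bound $L$ from below, and for this we return to the original scale. Start from the same ball $A_0=A$. Define $u_k=\log(e/\mu_t(A_k))$, $\Lambda_t(r_k)=u_k$ and $A_{k+1}=A_k^{r_k}$. By (ii), $u_{k+1}\le(1-c)u_k$ until $u_k\le C$. The radii used up to that point add up to at most $Cr_0$. The last set has probability at least $c$, so it meets $B(x,Ct^H)$. As $r_0\ge t^H$, we get $|y-x|\le Cr_0$. Hence $\Lambda_t(|y-x|)\le Cu_0\le CL_t(y)$.
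\end{proof}

\begin{remark}
In the skew-symmetric setting of \cite{BOT}, the tail is in fact Gaussian. Suppose in addition that $n=d$ and $[V_i,V_j]=\sum_k\omega_{ij}^kV_k$ with $\omega_{ij}^k=-\omega_{ik}^j$. For the complete metric which makes $V_1,\dots,V_d$ orthonormal, they are Killing fields, and they define a flat metric connection with antisymmetric torsion. By the Cartan--Schouten theorem \cite{AF}, this Riemannian manifold is the product of a Euclidean space with compact Lie groups and $7$-spheres. Being contractible, it is Euclidean, and its Killing fields of unit length are constant. So $X$ is a Lipschitz image of the solution to an equation with additive noise and bounded drift. This gives $|X_t-x|\le C(t+|B_t|)$. By \eqref{balls},
\[
p_t(y)\le Ct^{-nH}\exp\big(-c|y-x|^2/t^{2H}\big).
\]
\end{remark}

\section{Optimality of the exponent}

Equation \eqref{example} is the fractional version of the equation behind Bougerol's identity \cite{Bou}. Start it from $x=-M$, and write $b=B^1$. The chain rule gives
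\[
\sinh X_t=e^{-b_t}\big(\mathcal I_t-\sinh M\big),\qquad\mathcal I_t=\int_0^te^{b_s}dB^2_s .
\]
For $X$ to cross the origin, $b$ has to reach a level close to $M$. It then falls back very quickly, because its increments are negatively correlated. This fall carries $X$ further to the right at almost no cost.

\begin{proof}[Proof of Theorem \ref{sharp}]
Hypothesis \ref{hyp} holds because $\tanh^2+\cosh^{-2}=1$. Let
\[
l=\log M,\qquad\Delta=kl,\qquad\tau=(16\Delta/M)^{1/(2H)},
\]
where $k$ is a large constant and $M\to\infty$. In Steps 1 to 3 the constants do not depend on $k$. Let $\Gamma$ be the covariance of $b$, and $\bar\Phi$ the standard Gaussian tail. Given $b$, the variable $\mathcal I_1$ is centered Gaussian with variance $\sigma^2=Q(e^b)$. Therefore
\[
m_1:=\PP(X_1\ge\Delta)=\E\,\bar\Phi(z),\qquad z=\frac{\sinh M+e^{b_1}\sinh\Delta}\sigma .
\]

\step{Step 1: A lower bound on $m_1$.} Let $t_0=1-1/M$ and $h=(M+2l)\Gamma(\cdot,t_0)/t_0^{2H}$. By the Cameron--Martin formula and symmetry, the event $\|b-h\|_\infty\le C$ has probability at least $\frac12e^{-\|h\|^2/2}$. On this event $b\ge M+2l-C$ on $[t_0-M^{-2},t_0]$, so that $\sigma^2\ge H\int_0^1e^{2b}\ge e^{2M}$. Also $b_1\le M+2l+C-\frac12M^{1-2H}\le M-\Delta$. Thus $z\le1$, and
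\[
m_1\ge\exp(-M^2/2-CMl).
\]

\step{Step 2: The shape of $b$.} Let $G$ be the event that $z\le2M$ and that $b=w+h$ on $[0,2]$, with $\|w\|_\alpha\le C$ and $\|h\|\le M+Cl$. By Borell's inequality and Step 1, $C$ can be chosen so that $\E[\mathbf 1_G\bar\Phi(z)]\ge m_1/2$.

On $G$ we have $\|b\|_\alpha\le CM$. By \eqref{Q}, the increment of $\mathcal I$ over an interval then has conditional standard deviation at most $CM\max e^b$, the maximum being taken over that interval. Moreover $\max_{[0,1]}b\le M+Cl$. The inequality $z\le2M$ therefore forces
\begin{equation}\label{shape}
\sigma\ge\frac{e^M}{5M},\qquad\max_{[0,1]}b\ge M-Cl,\qquad b_1\le M-\Delta+Cl .
\end{equation}
In particular $\log(1/m_1)=M^2/2+O(Ml)$.

Now let $t_0$ be a point where $h$ attains its maximum on $[0,1]$. Then $h(t_0)=M+O(l)$. Since $h(t_0)\le t_0^H\|h\|$, we have $1-t_0\le Cl/M$. Furthermore,
\[
\|h-M\Gamma(\cdot,t_0)\|^2=\|h\|^2-2Mh(t_0)+M^2t_0^{2H}\le CMl .
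\]
For $t\in[1,1+\tau]$ put $s_t=M(t-t_0)^{2H}$. As $M(t-t_0)\le Cl$, the last bound gives $b_t=M-\frac12s_t+O(l+\sqrt{ls_t})$. Hence
\[
M-s_t-Cl\le b_t\le M-s_t/4+Cl .
\]
By \eqref{shape}, $s_1\ge\Delta-Cl$. Also $s_{1+\tau}\ge16\Delta$. We conclude that, on $G$,
\begin{equation}\label{fall}
\max_{[1,1+\tau]}b\le M-\Delta/4+Cl,\qquad b_{1+\tau}\le M-4\Delta+Cl .
\end{equation}

\step{Step 3: The solution moves on.} Given $b\in G$, the event $\mathcal I_1\ge\sigma(z+1/M)$ has probability at least $c\bar\Phi(z)\ge e^{-3M^2}$. Outside an event of conditional probability $e^{-4M^2}$, relation \eqref{fall} gives $|\mathcal I_{1+\tau}-\mathcal I_1|\le e^{M-\Delta/4+Cl}$. For large $k$ this is less than $\sigma/(2M)$. Then $\mathcal I_{1+\tau}-\sinh M\ge e^M/(10M^2)$, and so $\sinh X_{1+\tau}\ge e^{4\Delta-Cl}\ge e^{3\Delta}$. With $A=[3\Delta,\infty)$, we have proved that
\[
\mu_{1+\tau}(A)\ge c\,m_1 .
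\]

\step{Step 4: Conclusion.} Fix such a $k$. Proposition \ref{first} and scaling give
\[
|\partial_t\log\mu_t(A)|\le C\log(e/\mu_t(A)),\qquad1\le t\le2 .
\]
By Gronwall's lemma,
\begin{equation}\label{flat}
\mu_1(A)\ge ce^{-C\tau M^2}m_1\ge\exp\big(-CM^{2\theta}l^{1/(2H)}\big)\,\mu_1(A^{2\Delta}).
\end{equation}
Since $\log(1/\mu_1(A))\asymp M^2$, the exponent in Theorem \ref{main}(ii) is optimal.

By Theorem \ref{main}(i), $\PP(X_1\ge M^2)$ is negligible compared with $\mu_1(A)$. So there is $y\in[3\Delta,M^2]$ with $p_1(y)\ge\mu_1(A)/(2M^2)$. As $B(y,1)\subset A^{2\Delta}$, relation \eqref{balls} shows that $L_1(y)\asymp M^2$. The stated lower bound on $p_1(y)$ now follows from \eqref{flat}.
\end{proof}

\end{document}
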